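# Long-time homogenization of waves from one quasimode inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the long-time homogenization theorem of Benoit and Gloria [BG], under the same hypothesis and with a stronger conclusion. Parseval's identity reduces the theorem to a statement about the constant function $1$. One time-independent inequality shows that $1$ is close to an approximate eigenvector. Time then enters only through $|\cos x-\cos y|\le|x-y|$. Asymptotic ballistic transport follows from a single test function.

## 1. Setting

Let $\mathbb Z^d$ act on a probability space $\Omega$ by measure-preserving maps $\tau_z$. For a random field $F(\omega,x)$, put $T_zF(\omega,x)=F(\tau_{-z}\omega,x+z)$. The field is *stationary* if $T_zF=F$ for all $z$. With $Q=[0,1)^d$ and $\mathbf L=L^2(\Omega\times\mathbb R^d)$, write
$$
\langle F\rangle=\mathbb E\int_QF,\qquad \langle F,G\rangle=\langle\bar F\cdot G\rangle,\qquad \|F\|^2=\langle F,F\rangle .
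$$
Then $\|u\|_{\mathbf L}^2=\sum_z\|T_zu\|^2$.

Let $a$ be a stationary real symmetric matrix field with $\mathrm{Id}\le a\le\Lambda\,\mathrm{Id}$. We study
$$
\partial_t^2u_\varepsilon=\nabla\cdot a(\cdot/\varepsilon)\nabla u_\varepsilon,\qquad u_\varepsilon(0)=u_0,\qquad \partial_tu_\varepsilon(0)=0,
$$
with deterministic $u_0$. Fix $\ell\ge1$, $\alpha_1\in[0,1)$ and $\alpha_2\ge0$, and set
$$
\mu(r)=(1+r)^{\alpha_1}\log^{\alpha_2}(2+r),\qquad \delta(\kappa)=\kappa^\ell\mu(1/\kappa).
$$

We assume the following throughout. It is Definition 2.1 and Hypothesis 1 of [BG], without ergodicity and some normalizations that we do not need.

**Hypothesis (H).** For each unit vector $e$ and $0\le j\le\ell$ there are real scalar fields $\varphi_j,\chi_j$ and skew-symmetric matrix fields $\sigma_j$, with $\varphi_0=1$, $\sigma_0=0$ and $\chi_0=\chi_1=0$. In the notation
$$
p_j=a(\nabla\varphi_j+e\varphi_{j-1}),\qquad F_j=\nabla\chi_j-\sigma_je,\qquad \lambda_{j-1}=e\cdot\langle p_j\rangle,
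$$
they satisfy, for $1\le j\le\ell$,
$$
\begin{gathered}
\nabla\cdot(p_j+F_{j-1})=0,\qquad \nabla\cdot\sigma_j=p_j-\langle p_j\rangle+F_{j-1},\\
-\Delta\chi_j=e\cdot\nabla\chi_{j-1}+\sum_{n=1}^{j-1}\lambda_{j-1-n}\varphi_n .
\end{gathered}\tag{1}
$$
Here $(\nabla\cdot\sigma)_m=\sum_n\partial_n\sigma_{mn}$. Each $\nabla\varphi_j$ is stationary with finite norm. The fields $X_j=(\varphi_j,\sigma_j,\nabla\chi_j)$ are stationary for $j<\ell$, and, uniformly in $e$,
$$
\|X_j\|\le C_0\quad(j<\ell),\qquad \|T_zX_\ell\|\le C_0\,\mu(|z|)\quad(z\in\mathbb Z^d).
$$

As in [BG], $\lambda_j=\bar a_j\cdot e^{\otimes(j+2)}$, where the $\bar a_j$ are the homogenized tensors. Thus
$$
\lambda(k)=\kappa^2\sum_{j<\ell}(i\kappa)^j\lambda_j,\qquad k=\kappa e,
$$
is a polynomial in $k$. The effective solutions we consider have the form
$$
\hat w_\varepsilon(t,\xi)=\theta(\varepsilon\xi)\cos\big(t\,\nu(\varepsilon\xi)/\varepsilon\big)\,\hat u_0(\xi).\tag{2}
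$$

## 2. Known results and what is new

For periodic media, dispersion at times $\varepsilon^{-2}$ was predicted by Santosa and Symes. It was proved by Lamacz in one dimension and by Dohnal, Lamacz and Schweizer [DLS] in general.

The main estimate of [BG] is their Theorem 1. It takes $\nu=\sqrt\lambda$ and a cutoff $\theta$ equal to $1$ near $0$, and states that for Schwartz data, $T\ge0$ and $0<\varepsilon\le1$,
$$
\sup_{t\le T}\|u_\varepsilon(t)-w_\varepsilon(t)\|_{\mathbf L}\le C(u_0)\Big(\max\{\varepsilon,\delta(\varepsilon)\}+\varepsilon^\ell T\mu(T/\varepsilon)\Big).\tag{3}
$$
From it they deduce higher-order homogenized wave equations (Theorem 2) and asymptotic ballistic transport (Theorem 4).

Allaire, Lamacz-Keymling and Rauch [ALR] and Abdulle and Pouchon [AP] later treated periodic media to all orders by two-scale expansions. The simplest proof I know that covers random media is by Duerinckx, Gloria and Ruf [DGR], who recast the ansatz of [BG] in physical space. All these arbitrary-order proofs construct a time-dependent corrected solution and estimate a forced wave equation for its error. Growing correctors also require weighted bounds on the effective solution.

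We prove the following.

**Theorem.** *Assume* (H).

**(a)** *The polynomial $\lambda$ is real, and $\lambda_0\ge1$.*

**(b)** *Let $\nu:\mathbb R^d\to[0,\infty)$ and $\theta:\mathbb R^d\to[0,1]$ be measurable. Suppose that, for some $K,M>0$,*
$$
\theta(k)=1\quad\text{and}\quad|\nu(k)^2-\lambda(k)|\le M|k|^{\ell+2}\qquad\text{for }|k|\le K.\tag{4}
$$
*Then for all $u_0\in H^{\ell+1}(\mathbb R^d)$, $t\ge0$ and $0<\varepsilon\le1$,*
$$
\|u_\varepsilon(t)-w_\varepsilon(t)\|_{\mathbf L}\lesssim\big(\varepsilon+(1+t)\,\delta(\varepsilon)\big)\,\|u_0\|_{H^{\ell+1}}.\tag{5}
$$

Implicit constants depend only on $d,\ell,\Lambda,\alpha_1,\alpha_2,C_0,K,M$.

Estimate (5) implies (3): use the first term of (3) if $T\le1$, and the monotonicity of $\mu$ if $T\ge1$. It also improves (3) in two ways.

- The norm of $u_0$ carries no weight.
- The factor $\mu(T/\varepsilon)$ becomes $\mu(1/\varepsilon)$. Up to logarithms, the time horizon grows from $\varepsilon^{-(\ell-\alpha_1)/(1+\alpha_1)}$ to $\varepsilon^{-(\ell-\alpha_1)}$.

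The main contribution is the proof, which removes most steps of the earlier arguments.

| Step in [BG] | Replacement |
|---|---|
| Prepared data, forced wave equation, two energy estimates, removal of correctors | Parseval and the Lipschitz bound for cosine |
| Weighted bounds on time-dependent multipliers | One average of the top correctors |
| Induction showing that odd $\lambda_j$ vanish | The imaginary part of (10) |
| A stability estimate for each effective equation | Condition (4) |
| Gaussian localization and convolution estimates for transport | One test function |

**Borrowed ideas.** The correctors and the sum $\sum_j(i\kappa)^j\varphi_j$ come from [BG]. The transform in Lemma 1 is the stationary Floquet–Gelfand transform, used for Schrödinger operators in [DGS, DS]. For periodic media, Birman and Suslina [BS] compared square roots of fibre operators by perturbation theory and obtained (5) with $\ell=1$. Their argument uses an isolated lowest eigenvalue, which ours does not need.

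No result of these papers is used below. The attributions are from memory, and the claims of novelty are to the best of my knowledge.

## 3. Proof of the theorem

### Preliminaries

The function $\mu$ is nondecreasing. Since $\alpha_1<1$, we have $\mu(r)=o(r)$ at infinity and $\mu(sr)\lesssim s\mu(r)$ for $s\ge1$. Hence, for $0<\kappa\le1$ and $r>0$,
$$
\kappa^\ell\le\delta(\kappa)\lesssim1,\qquad \delta(\kappa)=o(\kappa^{\ell-1})\ \text{ as }\kappa\to0,\qquad \delta(\kappa r)\lesssim(1+r)^\ell\delta(\kappa).\tag{6}
$$

Mollifying $1_Q$ at scale $1/\kappa$ gives a smooth function $\eta$, supported in $\{|x|\lesssim1/\kappa\}$, with
$$
\sum_z\eta(\cdot+z)=1,\qquad|\eta|\lesssim\kappa^d,\qquad|\nabla\eta|\lesssim\kappa^{d+1}.\tag{7}
$$

Let $\mathcal H$ be the Hilbert space of complex stationary fields with norm $\|\cdot\|$. Put $\mathcal H^1=\{v\in\mathcal H:\nabla v\in\mathcal H^d\}$ and $D_k=\nabla+ik$. We have the usual integration by parts formula
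$$
\langle D_kv,P\rangle=-\langle v,D_k\cdot P\rangle\qquad(v\in\mathcal H^1,\ P\in\mathcal H^d,\ \nabla\cdot P\in\mathcal H).\tag{8}
$$
Indeed, for $G=\bar vP$, stationarity and (7) give $\langle\nabla\cdot G\rangle=\mathbb E\int\eta\,\nabla\cdot G=-\mathbb E\int\nabla\eta\cdot G=0$.

Let $A_k\ge0$ be the self-adjoint operator on $\mathcal H$ defined by the closed form $\langle D_kv,aD_kv\rangle$ on $\mathcal H^1$. Let $A=-\nabla\cdot a\nabla$ act on $\mathbf L$, realization by realization.

### Step 1. Reduction to the constant function

**Lemma 1.** *Let $f\in L^2(\mathbb R^d)$ with $\hat f$ supported in $[-\pi,\pi]^d$. For bounded continuous $g$ and bounded measurable $b$,*
$$
\|g(A)f-b(-i\nabla)f\|_{\mathbf L}^2=(2\pi)^{-d}\int|\hat f(k)|^2\,\big\|\big(g(A_k)-b(k)\big)1\big\|^2\,dk.\tag{9}
$$

*Proof.* For $u\in\mathbf L$ and $k\in[-\pi,\pi]^d$, set
$$
u_k=\sum_zT_z(e^{-ik\cdot x}u)=e^{-ik\cdot x}\sum_ze^{-ik\cdot z}\,T_zu .
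$$
This Fourier series converges in $L^2$ in $(k,\omega,x)$, locally in $x$. Its sum is stationary for almost every $k$, and Parseval's identity gives
$$
\|u\|_{\mathbf L}^2=(2\pi)^{-d}\int\|u_k\|^2\,dk.
$$

Term by term, the transform commutes with multiplication by $a$ and turns $\nabla$ into $D_k$. By (8), it therefore turns $(1+A)v=u$ into $(1+A_k)v_k=u_k$. Hence $(g(A)u)_k=g(A_k)u_k$ when $g(r)$ is a polynomial in $(1+r)^{-1}$. Taking bounded pointwise limits extends this to all bounded continuous $g$.

Finally, Fourier inversion shows that the numbers $f(x+z)$ are the Fourier coefficients of $k\mapsto e^{ik\cdot x}\hat f(k)$. So $f_k=\hat f(k)1$, and likewise $(b(-i\nabla)f)_k=b(k)\hat f(k)1$. ∎

### Step 2. The quasimode inequality

**Lemma 2.** *Let $k=\kappa e$ with $0<\kappa\le1$, and write $\delta=\delta(\kappa)$. There is $\psi\in\mathcal H^1$ with $\|\psi-1\|\lesssim\kappa+\delta$ and $\|D_k\psi\|\lesssim\kappa$ such that*
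$$
\big|\langle D_kv,aD_k\psi\rangle-\lambda(k)\langle v,\psi\rangle\big|\lesssim\kappa\delta\,\big(\|D_kv\|+\kappa\|v\|\big)\qquad\text{for all }v\in\mathcal H^1.\tag{10}
$$

*Proof.* Write $\zeta=i\kappa$, and let $O(\cdot)$ refer to the norm $\|\cdot\|$. Caccioppoli's inequality for the first equation of (1) gives $\|\nabla\varphi_j\|\lesssim1$. Thus $\|p_j\|+|\lambda_{j-1}|\lesssim1$ for $1\le j\le\ell$.

*A telescoping sum.* Skew-symmetry gives $\nabla\cdot(\sigma_je)=-e\cdot(\nabla\cdot\sigma_j)$ and $e\cdot F_{j-1}=e\cdot\nabla\chi_{j-1}$. The last two equations of (1) therefore yield
$$
\nabla\cdot F_j=e\cdot p_j-\sum_{m+n=j-1}\lambda_m\varphi_n .
$$
In particular, $\nabla\cdot F_\ell$ is stationary. Since $\nabla\cdot p_j=-\nabla\cdot F_{j-1}$ and $F_0=0$, summing gives
$$
D_k\cdot\sum_{j=1}^\ell\zeta^jp_j=\zeta^{\ell+1}\nabla\cdot F_\ell+\sum_{m+n<\ell}\zeta^{m+n+2}\lambda_m\varphi_n.\tag{11}
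$$

*Averaging.* The fields $\varphi_\ell$ and $F_\ell$ need not be stationary. For $G$ equal to either one, define the stationary field
$$
G^*=\sum_zT_z(\eta G)=\sum_z\eta(\cdot+z)\,T_zG .
$$
On $Q$, at most $C\kappa^{-d}$ terms are nonzero, and each of them has $\|T_zG\|\lesssim\mu(1/\kappa)$. So (7) gives $\|G^*\|\lesssim\mu(1/\kappa)$.

Because $\nabla\varphi_\ell$ is stationary,
$$
\nabla\varphi_\ell^*=\nabla\varphi_\ell+\sum_z\nabla\eta(\cdot+z)\,T_z\varphi_\ell .
$$
The same computation applies to $\nabla\cdot F_\ell^*$. Using (7) again, we get
$$
D_k\varphi_\ell^*=\nabla\varphi_\ell+O\big(\kappa\mu(1/\kappa)\big),\qquad D_k\cdot F_\ell^*=\nabla\cdot F_\ell+O\big(\kappa\mu(1/\kappa)\big).\tag{12}
$$

*The quasimode.* Define the stationary fields
$$
\psi=\sum_{j<\ell}\zeta^j\varphi_j+\zeta^\ell\varphi_\ell^*,\qquad P=\sum_{j=1}^\ell\zeta^jp_j-\zeta^{\ell+1}F_\ell^* .
$$
Then $\psi=1+O(\kappa+\delta)$ and $P=O(\kappa)$. The last sum in (11) consists of the terms of $-\lambda(k)\psi$ with $m+n<\ell$. The remaining terms of that product are $O(\kappa^2\delta)$. So (11) and (12) give
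$$
aD_k\psi=P+O(\kappa\delta),\qquad -D_k\cdot P=\lambda(k)\psi+O(\kappa^2\delta).
$$
The first relation gives $\|D_k\psi\|\lesssim\kappa$. Inserting both into (8) gives (10). ∎

### Step 3. Proof of (a)

Fix $e$, take $v=\psi$ in (10), and let $\kappa\to0$. By (6), $\psi\to1$ in $\mathcal H$ and
$$
\lambda(\kappa e)\|\psi\|^2=\langle D_k\psi,aD_k\psi\rangle+o(\kappa^{\ell+1}).
$$
The form on the right is real. Hence $\operatorname{Im}\lambda(\kappa e)$ is $o(\kappa^{\ell+1})$. As a polynomial in $\kappa$ of degree at most $\ell+1$, it must vanish.

The form is also at least $|\langle D_k\psi\rangle|^2=\kappa^2|\langle\psi\rangle|^2$. Dividing by $\kappa^2$ and passing to the limit gives $\lambda_0\ge1$.

### Step 4. Proof of (b)

By (a) and (4), there is a constant $\kappa_0\in(0,\min\{1,K\}]$ such that $\nu(k)\ge|k|/2$ for $|k|\le\kappa_0$. Fix such a $k\ne0$, and write $\nu=\nu(k)$ and $S=\sqrt{A_k}$.

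Since $\kappa^{\ell+2}\le\kappa^2\delta$, condition (4) lets us replace $\lambda(k)$ by $\nu^2$ in (10). The left side is then a difference of squares, and we obtain
$$
\big|\langle(S+\nu)v,(S-\nu)\psi\rangle\big|\lesssim\kappa\delta\,\big(\|Sv\|+\nu\|v\|\big)\lesssim\kappa\delta\,\|(S+\nu)v\| .
$$
The operator $S+\nu$ maps $\mathcal H^1$ onto $\mathcal H$, so $\|(S-\nu)\psi\|\lesssim\kappa\delta$. The spectral theorem and $|\cos x-\cos y|\le\min\{2,|x-y|\}$ now give, for all $s\ge0$,
$$
\|(\cos sS-\cos s\nu)1\|\le2\|1-\psi\|+s\|(S-\nu)\psi\|\lesssim\kappa+(1+s\kappa)\,\delta(\kappa).\tag{13}
$$

Both $u_0\mapsto u_\varepsilon(t)$ and $u_0\mapsto w_\varepsilon(t)$ are contractions in $L^2$. So the frequencies $|\xi|>\kappa_0/\varepsilon$ of $u_0$ contribute at most $2\varepsilon\kappa_0^{-1}\|\nabla u_0\|_{L^2}$ to (5), and we may discard them.

By scaling, $u_\varepsilon(t,\varepsilon\,\cdot)=\cos(\tfrac t\varepsilon\sqrt A)f$ with $f=u_0(\varepsilon\,\cdot)$. Apply (9), and then (13) with $s=t/\varepsilon$ and $k=\varepsilon\xi$:
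$$
\|u_\varepsilon(t)-w_\varepsilon(t)\|_{\mathbf L}^2\lesssim\int|\hat u_0(\xi)|^2\Big(\varepsilon|\xi|+(1+t|\xi|)\,\delta(\varepsilon|\xi|)\Big)^2d\xi .
$$
By (6), the bracket is $\lesssim\big(\varepsilon+(1+t)\delta(\varepsilon)\big)(1+|\xi|)^{\ell+1}$. This proves (5), and with it Theorem 1 of [BG]. ∎

## 4. The two applications

### Homogenized equations

The solution of the regularized equation in [BG, Theorem 2] is (2) with $\theta=1$ and
$$
\nu(k)^2=\lambda(k)+\gamma_\ell|k|^{2\lceil\ell/2\rceil+2},
$$
where $\gamma_\ell$ is assumed large enough to make this nonnegative. Condition (4) is immediate.

The Boussinesq equation in [BG, Corollary 1], for $\ell\in\{3,4\}$, has $\theta=1$ and
$$
\nu(k)^2=\frac{\bar a_0(k)+\mathbf c(k)}{1+\mathbf b(k)}.
$$
Here tensors are read as homogeneous polynomials. The nonnegative forms $\mathbf b$ and $\mathbf c$ defining the equation have degrees $2$ and $4$ and satisfy $\bar a_2=\mathbf b\,\bar a_0-\mathbf c$. Thus $\nu^2=\bar a_0-\bar a_2+O(|k|^6)$, which is (4).

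So (5) holds for both equations. It implies the bound printed in [BG],
$$
\sup_{t\le T}\|u_\varepsilon(t)-w_\varepsilon(t)\|_{\mathbf L}\le C(u_0)\big(\varepsilon+\varepsilon^\ell T\mu(T/\varepsilon)\big),\tag{14}
$$
whenever $T\ge1$. It does so for all $T\ge0$ if $\ell\ge2$ or $\mu\equiv1$, because then $\delta(\varepsilon)\lesssim\varepsilon$. For $\varepsilon>1$, (14) is trivial.

In the remaining case ($\ell=1$, $\mu$ unbounded, $T<1$), we keep the term $\delta(\varepsilon)$ that appears in (3). This is also what the proof in [BG] yields. The appendix shows that (14) as printed can fail in this case.

### Ballistic transport

Take $u_0=\pi^{-d/2}e^{-|x|^2/2}$ and set
$$
\mathcal M_\varepsilon(s)^2=\int_s^{s+1}\big\|(1+|x|)\,u_\varepsilon(t)\big\|_{\mathbf L}^2\,dt .
$$
By scaling, $\mathcal M_\varepsilon(s)$ is the moment $\mathcal M(\varepsilon,s/\varepsilon)$ of [BG].

**Corollary.** *There are $c,C,\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$ and $s\ge0$,*
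$$
\mathcal M_\varepsilon(s)\ge c\,(1+s)\big(1-Cs\,\delta(\varepsilon)\big).\tag{15}
$$

*Proof.* Use (2) with $\theta=1$ and $\nu=\sqrt{\max\{\lambda,0\}}$. Near the first basis vector $e_1$, the functions $\nu_\varepsilon(\xi)=\nu(\varepsilon\xi)/\varepsilon$ converge in $C^1$ to $\sqrt{\xi\cdot\bar a_0\xi}$. By (a), there is a ball $B$ around $e_1$ on which $\nu_\varepsilon$ and $\partial_1\nu_\varepsilon$ lie in $[\frac12,C]$ for all small $\varepsilon$.

Fix a nonzero $g\in C_c^\infty(B)$ with $g\ge0$. For $N\ge1$, define $\hat h_t=e^{it\nu_\varepsilon}g$ and $H_t=(N-x_1)h_t$. Then
$$
\hat H_t=e^{it\nu_\varepsilon}\big((N+t\,\partial_1\nu_\varepsilon)g-i\,\partial_1g\big).
$$
On $B$ we have $\hat u_0\ge c$ and
$$
\int_s^{s+1}\cos^2(t\nu_\varepsilon)\,dt\ge\frac12-\frac{|\sin\nu_\varepsilon|}{2\nu_\varepsilon}\ge c.
$$
Plancherel's identity therefore gives, once $N$ is fixed large enough,
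$$
\int_s^{s+1}\operatorname{Re}\,(H_t,w_\varepsilon(t))_{L^2}\,dt\ge c(N+s)-C\ge c(1+s).
$$

On the other hand, $\|h_t\|_{L^2}\lesssim1$ and $\|H_t\|_{L^2}\lesssim1+t$. Hence
$$
|(H_t,w_\varepsilon)_{L^2}|\lesssim\|(1+|x|)u_\varepsilon\|_{L^2}+(1+t)\|u_\varepsilon-w_\varepsilon\|_{L^2}.
$$
Take expectations, integrate over $[s,s+1]$, and use (5):
$$
1+s\lesssim\mathcal M_\varepsilon(s)+(1+s)\big(\varepsilon+\delta(\varepsilon)+s\,\delta(\varepsilon)\big).
$$
For small $\varepsilon$, the contribution of $\varepsilon+\delta(\varepsilon)$ is absorbed on the left. ∎

Now put $s=\varepsilon^{-1-\gamma}T$. Then (15) gives the estimate of [BG, Theorem 4]:
$$
\mathcal M(\varepsilon,\varepsilon^{-2-\gamma}T)\gtrsim\varepsilon^{-1-\gamma}T\,\Big(1-C\varepsilon^{\ell-1-\gamma}T\,\mu(\varepsilon^{-2-\gamma}T)\Big).
$$
For $s\ge1$, this follows from $\mu(1/\varepsilon)\le\mu(s/\varepsilon)$. For $s\le1$, it follows because (15) gives $\mathcal M_\varepsilon(s)\gtrsim1$ for small $\varepsilon$.

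Moreover, $s\,\delta(\varepsilon)\to0$ for every fixed $T$ when $\gamma<\ell-1-\alpha_1$. So asymptotic ballistic transport holds at every order
$$
0\le\gamma<\ell-1-\alpha_1 .
$$
This contains the range $\gamma<(\ell-1-2\alpha_1)/(1+\alpha_1)$ of [BG], as well as their borderline case $\ell=2$, $(\alpha_1,\alpha_2)=(\frac12,0)$, $\gamma=0$.

## Appendix. The printed bound (14) can fail for $\ell=1$ and small $T$

Nothing above depends on this remark. Let $d=1$, and let $a$ take nondegenerate i.i.d. values on the unit intervals. Put $\bar a=\langle1/a\rangle^{-1}$. Then (H) holds with $\ell=1$, $\mu(r)=(1+r)^{1/2}$, $\sigma_1=0$ and, for $e=1$, $\varphi_1(x)=\int_0^x(\bar a/a-1)$.

Suppose that (14) holds for all $T$, for some $u_0\ne0$ with $\hat u_0\in C_c^\infty$. Since $\|w_\varepsilon(t)-u_0\|_{L^2}\le Ct^2$, we get
$$
\|u_\varepsilon(\varepsilon s)-u_0\|_{\mathbf L}\le C\varepsilon+C\varepsilon^2(1+s)^2 .
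$$
Integrating against $\beta e^{-\beta s}ds$ turns $\cos(s\sqrt A)$ into $\beta^2(\beta^2+A)^{-1}$. With $v_k=\beta^2(\beta^2+A_k)^{-1}1$, Lemma 1 gives
$$
\limsup_{\varepsilon\to0}\int|\hat u_0(\xi)|^2\,\varepsilon^{-2}\|v_{\varepsilon\xi}-1\|^2\,d\xi\le C,
$$
with $C$ independent of $\beta>0$.

The form of $\beta^2+A_k$ is coercive on $\mathcal H^1$ and polynomial in $k$. Hence $v_k=1+ik\,y_\beta+O_\beta(k^2)$, where $y_\beta\in\mathcal H^1$ solves $\beta^2y_\beta=(a(y_\beta'+1))'$. It follows that $\|y_\beta\|\le C$, and testing the equation with $y_\beta$ gives $\|y_\beta'\|\le C$.

A weak limit $y\in\mathcal H^1$ as $\beta\to0$ satisfies $(a(y'+1))'=0$. Ergodicity and $\langle y'\rangle=0$ force $y'=\varphi_1'$. Then $\|\varphi_1(\cdot+n)-\varphi_1\|\le2\|y\|$ for all $n\in\mathbb N$. This is impossible, since by independence the left side grows like $\sqrt n$.
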